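\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\eq}{*\mathrm{eq}}
\newcommand{\EQ}{*\mathrm{EQ}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

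\title[Tight closure and multiplier ideals]{Tight closure and multiplier ideals for excellent rings of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For algebras of finite type over a field of characteristic zero, tight closure detects rational singularities, and in the $\Q$-Gorenstein case its test ideal is the multiplier ideal. We prove both statements for the Hochster--Huneke tight closure of excellent $\Q$-algebras. This covers analytic and formal singularities that are not algebraic. We also compute the tight closure of parameter ideals from a resolution of singularities. The answers are the same for all the Hochster--Huneke versions of tight closure.
\end{abstract}

\maketitle

\section{Introduction}

The comparison between the singularities of birational geometry and those defined by the Frobenius map has been a central theme of commutative algebra since the 1990s (see e.g. \cite{Sm1}, \cite{MS}, \cite{Ha1}, \cite{Sm2}, \cite{Ha2}, \cite{BST}). In characteristic zero, both sides of this comparison are defined far beyond algebraic varieties.

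On the geometric side, excellent $\Q$-algebras have resolutions of singularities \cite{Te} and satisfy the relative vanishing theorems \cite{Mu}. Rational singularities and multiplier ideals therefore make sense for them. On the algebraic side, Hochster and Huneke \cite{HH2} defined tight closure for every Noetherian $\Q$-algebra. Their construction has several versions, from the equational closure $I^{\eq}$, which is the smallest, to the big equational closure $I^{\EQ}$, which is the largest. The two sides are linked by the following theorem of Smith, Hara, Mehta and Srinivas, which assumes finite type.

\begin{thm}[\cite{Sm1}, \cite{Ha1}, \cite{MS}, \cite{Sm2}, \cite{Ha2}]\label{classical}
Let $S$ be a normal domain of finite type over a field of characteristic zero. Then $S$ has rational singularities if and only if almost all its reductions to positive characteristic are F-rational. If $S$ is $\Q$-Gorenstein, then almost all reductions of the multiplier ideal $\cJ(S)$ are the test ideals.
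\end{thm}

An analytic or formal singularity need not be isomorphic to an algebraic one \cite{Wh}, and then it has no reduction modulo $p$ in this sense. Schoutens used ultraproducts to deduce pseudo-rationality from tight closure hypotheses for such rings (\cite{Sc2}, see also \cite{AS}). The converse direction and the computation of the test ideal require an upper bound for tight closure in terms of a resolution. To our knowledge they have been established only for rings essentially of finite type over a field. We remove this restriction.

\begin{thm}\label{Main}
Let $R$ be an excellent $\Q$-algebra, and let $I\mapsto I^*$ be any operation on its ideals such that $I^{\eq}\subset I^*\subset I^{\EQ}$.
\begin{enumerate}
\item[(a)] Suppose that $R$ is local. Then $R$ has rational singularities if and only if $I^*=I$ for every ideal $I$ generated by part of a system of parameters.
\item[(b)] Suppose that $R$ is a normal domain with a dualizing complex, and let $\Delta$ be an effective $\Q$-divisor such that $K_R+\Delta$ is $\Q$-Cartier. Then $I^*\cJ(R,\Delta)=I\cJ(R,\Delta)$ for every ideal $I$.
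\item[(c)] Suppose that $R$ is a $\Q$-Gorenstein normal domain with a dualizing complex. Then its test ideal is its multiplier ideal:
$$\bigcap_{I\subset R}(I:I^*)=\cJ(R).$$
\end{enumerate}
\end{thm}

For the rings in (c) it follows that the test ideal commutes with localization and completion. It also follows that three conditions are equivalent: all ideals of $R$ are tightly closed, all ideals in all localizations of $R$ are tightly closed, and $R$ is klt. Without the $\Q$-Gorenstein hypothesis we prove only that $\cJ(R,\Delta)$ is contained in the test ideal.

The upper bound behind Theorem \ref{Main} needs no hypothesis on the singularities.

\begin{thm}\label{MainW}
Let $R\supset\Q$ be an excellent domain with a dualizing complex, let $Y\to\Spec R$ be a regular alteration, and set $W=\Gamma(Y,\omega_Y)$. Then
$$I^{\EQ}\,W=IW\quad\text{for every ideal } I\subset R.$$
If $R$ is local and $I$ is generated by part of a system of parameters, then
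$$I^{\eq}=I^{\EQ}=(IW:_R W).$$
\end{thm}

The proof has two parts. By definition, a tight closure relation in a complete ring comes from some algebra of finite type, and nothing is known about the singularities of that algebra. Using Popescu's theorem, we move the relation to another algebra of finite type, over which a smooth alteration induces both $Y$ and $W$ (Proposition \ref{model}, Section \ref{UpperSect}). There the theory in characteristic $p$ applies. For the opposite inclusions we show that an element which vanishes in the cohomology of a proper cover lies in the equational tight closure (Proposition \ref{lower}, Section \ref{LowerSect}).

The closest recent work is that of Epstein, McDonald, R.G. and Schwede \cite{EMRS}. They define closure operations from $\RG(Y,\cO_Y)$ and from the modules $W$, and compare them with reduction modulo $p$ in the finite type case, including for parameter ideals. Our two bounds are variants of their operations. The equality $I^*W=IW$ is modelled on the strong test ideals of \cite{HS}, \cite{Vr}. Descent along Popescu's theorem is a familiar technique, and a systematic study of approximations of local rings is announced in \cite{Ly}.

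In Section \ref{ProofSect} we apply the theorems to pure homomorphisms, with no finiteness assumption on the homomorphism or on the residue field extensions.

\begin{thm}\label{MainCor}
Let $R$ and $T$ be excellent normal domains containing $\Q$, with dualizing complexes. Let $\varphi:R\to T$ satisfy $\varphi^{-1}(IT)=I$ for all ideals $I\subset R$. If $R$ is $\Q$-Gorenstein, then $\varphi^{-1}(\cJ(T,\Delta))\subset\cJ(R)$ for every effective $\Q$-divisor $\Delta$ such that $K_T+\Delta$ is $\Q$-Cartier.
\end{thm}

For rings essentially of finite type over $\mathbb C$, inclusions of this kind are due to Yamaguchi \cite{Ya}. For the descent of the klt property itself see \cite{Sc1} and, without the $\Q$-Gorenstein hypothesis, \cite{Zh}. We end with an example showing that the last formula of Theorem \ref{MainW} does not extend to arbitrary ideals.

\begin{convention*}
Complexes are indexed cohomologically, so the Koszul complex $K(x_1,\dots,x_k)$ sits in degrees $-k,\dots,0$. A part of a system of parameters may be empty. Matlis duality is denoted by $(-)^\vee$.
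\end{convention*}

\section{Preliminaries}

\subsection{Tight closure}
We recall the definitions of \cite{HH2} (see also Hochster's appendix to \cite{Hu}).

Let $D$ be a Noetherian ring of characteristic $p$. Then $u\in I^*$ if there is $c\in D$, outside all minimal primes, such that $cu^q\in I^{[q]}$ for all large $q=p^e$. This can be tested modulo the minimal primes. If $D$ is of finite type over a field, the relation $u\in I^*$ persists under any homomorphism to a Noetherian ring \cite[Theorem 6.24]{HH1}.

Let $S$ be a finitely generated algebra over a field $K$ of characteristic zero, let $I\subset S$ be an ideal and let $u\in S$. These data have a model $(S_A,I_A,u_A)$ over a finitely generated $\Z$-subalgebra $A\subset K$. A subscript $\mu$ denotes reduction at a closed point $\mu\in\Spec A$, and ``almost all $\mu$'' means all closed points of a dense open subset. One writes $u\in I^{*K}$ if, for some model, $u_\mu\in I_\mu^*$ for almost all $\mu$. By persistence in characteristic $p$, this condition is preserved by enlarging $A$ and by homomorphisms of finitely generated $K$-algebras.

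Let now $R$ be any Noetherian $K$-algebra. One writes $u\in I^{>*K}$ if there are a finitely generated $K$-algebra $S$, a $K$-homomorphism $S\to R$, an ideal $I_S\subset S$ with $I_SR\subset I$, and an element $u_S\in I_S^{*K}$ mapping to $u$. The set $I^{>*K}$ is an ideal containing $I$, and it is mapped into $(IT)^{>*K}$ by any $K$-homomorphism $R\to T$.

The \emph{complete local domains of} $R$ are the quotients of the completions $\widehat{R_{\mathfrak p}}$ by their minimal primes. For a Noetherian $\Q$-algebra $R$:
\begin{itemize}
\item $u\in I^{\eq}$ if $u\in(IB)^{>*\Q}$ for every complete local domain $B$ of $R$;
\item $u\in I^{\EQ}$ if every such $B$ contains a field $K$ with $u\in(IB)^{>*K}$.
\end{itemize}
Thus $I^{>*\Q}\subset I^{\eq}\subset I^{\EQ}$. The tight closure relative to any fixed subfield of $R$ lies between the last two.

\subsection{Alterations and duality}\label{duality}
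Let $R\supset\Q$ be an excellent domain. A \emph{regular alteration} is a projective, surjective, generically finite morphism $\pi:Y\to\Spec R$ with $Y$ regular and integral. Birational ones, that is resolutions, exist by \cite{Te}. We say that an excellent local $\Q$-algebra $R$ has \emph{rational singularities} if it is a domain and $R\to\RG(Y,\cO_Y)$ is a quasi-isomorphism for a resolution $Y$.

If $R$ has a dualizing complex $\omega^\bullet_R$, then $\pi^!\omega_R^\bullet$ is a shift of a line bundle $\omega_Y$. If $R$ is a quotient of a regular local ring $P$, and $Y\subset\PP^N_P$ has normal bundle $\mathcal N$, then
\begin{equation}\label{adjunction}
\omega_Y\simeq\det\mathcal N\otimes\cO_Y(-N-1).
\end{equation}
If $(R,\m)$ is local of dimension $d$, Grothendieck duality and local duality give
\begin{equation}\label{localduality}
H^i_\m(\RG(Y,\cO_Y))\simeq H^{d-i}(Y,\omega_Y)^\vee .
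\end{equation}
Under this isomorphism, $H^d_\m(R)\to H^d_\m(\RG(Y,\cO_Y))$ is dual to the trace $\Gamma(Y,\omega_Y)\to\omega_R$.

For local $R$, excellence implies that $\widehat R$ is reduced and equidimensional, and that $Y\times_R\widehat R$ is regular. By flatness, this scheme is a finite disjoint union of regular alterations $Y_j\to\Spec B_j$, where each $B_j$ is a quotient of $\widehat R$ by a minimal prime. If $R$ has a dualizing complex, then
\begin{equation}\label{completion}
\Gamma(Y,\omega_Y)\otimes_R\widehat R\simeq\bigoplus_j\Gamma(Y_j,\omega_{Y_j}).
\end{equation}

\subsection{Multiplier ideals}
Let $(R,\Delta)$ be as in Theorem \ref{Main}(b), and let $L$ be the fraction field of $R$. Denote by $A(F)$ the log discrepancy of a prime divisor $F$ over $\Spec R$. Then
$$\cJ(R,\Delta)=\{b\in L\ ;\ \ord_F b+A(F)>0\text{ for all }F\}.$$
This ideal can be computed on one log resolution, so it commutes with localization and completion. We write $\cJ(R)=\cJ(R,0)$, and $R$ is klt when $\cJ(R)=R$. We shall use the transformation rule under finite covers (cf. \cite[Proposition 5.20]{KM}, \cite{BST}) in the following form.

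\begin{lem}\label{trace}
Suppose in addition that $R$ is complete local. There is a finite Galois extension $L'/L$ with the following properties. Let $R'$ be the integral closure of $R$ in $L'$, and let $Y\to\Spec R'$ be a resolution. Then $\Gamma(Y,\omega_Y)$ is isomorphic to an $R'$-submodule $J'\subset L'$ such that
$$\cJ(R,\Delta)\subset J',\qquad \Tr_{L'/L}(J')\subset\cJ(R,\Delta).$$
If $\Delta=0$, we may require moreover that $R\to R'$ be \'etale in codimension one, that $\omega_{R'}\simeq R'$, and that $J'$ be the image of $\Gamma(Y,\omega_Y)\to\omega_{R'}\simeq R'$.
\end{lem}

\begin{proof}
Write $r(K_R+\Delta)=\divi g$ with $r\geq 1$ and $g\in L^*$. Let $L'$ be the splitting field of $X^r-g$, and let $h\in L'$ be a root. On normal models of $L'$ use the canonical divisors determined by $K_R$ and the trace. Set $J'=h\,\Gamma(Y,\cO_Y(K_Y))$.

Since $Y$ is regular, a section of $\cO_Y(K_Y)$ remains a section of $\cO_{Y'}(K_{Y'})$ on every higher model $Y'$. Let $F'\subset Y'$ be a prime divisor. Its valuation restricts to $e\ord_F$ on $L$, for a prime divisor $F$ over $\Spec R$, and every $F$ arises in this way. The Hurwitz formula gives
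$$1+\ord_{F'}K_{Y'}-\ord_{F'}h=eA(F).$$
The left side is an integer, so
$$J'=\{b\in L'\ ;\ \ord_{F'}b+eA(F)>0\text{ for all }F'\}.$$
Hence $J'$ is Galois stable and $J'\cap L=\cJ(R,\Delta)$. This gives both inclusions.

If $\Delta=0$, the order of $g$ at every height one prime of $R$ is divisible by $r$. So $R\to R'$ is \'etale in codimension one, $K_{R'}=\divi h$, and $h\,\omega_{R'}=R'$.
\end{proof}

\subsection{Two known theorems}
Let $D$ be a normal ring of finite type over a finite field, and let $\Phi:F_*\omega_D\to\omega_D$ be the trace of Frobenius. Its iterates satisfy $\Phi^e(a^{p^e}w)=a\Phi^e(w)$. The \emph{parameter test module} $\tau(\omega_D)$ is the smallest $\Phi$-stable submodule of $\omega_D$ that equals $\omega_D$ at the generic points. We need the following version of Theorem \ref{classical}.

\begin{thm}[\cite{Ha1}, \cite{Ha2}, \cite{MS}, \cite{Sm2}; see also \cite{ST}]\label{reduction}
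Let $S$ be a normal domain of finite type over a field of characteristic zero. Let $Z\to\Spec S$ be a resolution and let $W=\Gamma(Z,\omega_Z)\subset\omega_S$. Then $W_\mu=\tau(\omega_{S_\mu})$ for almost all $\mu$.
\end{thm}

We also use this special case of general N\'eron desingularization.

\begin{thm}[Popescu \cite{Po}]\label{popescu}
A regular local ring containing a field $K$ of characteristic zero is a filtered colimit of smooth $K$-algebras.
\end{thm}

\section{Algebraic approximation of alterations}\label{UpperSect}

The following proposition is the main step of the proof. The algebra $S$ that it provides may have larger dimension than $B$, and $S\to B$ need not be flat.

\begin{prop}\label{model}
Let $B$ be a complete local domain containing a field $K$ of characteristic zero, and let $Y\to\Spec B$ be a regular alteration. Then every $K$-homomorphism $S_0\to B$ from a finitely generated $K$-algebra factors through a finitely generated $K$-domain $S$ that has a regular alteration $Z\to\Spec S$ with
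$$\Gamma(Z,\omega_Z)\otimes_SB\simeq\Gamma(Y,\omega_Y).$$
Moreover, $H^i(Y,\omega_Y)=0$ for $i>0$.
\end{prop}

The last assertion is a case of Murayama's vanishing theorem \cite{Mu}. Here it comes out of the construction.

\begin{proof}
The field $K$ is contained in a coefficient field $k$ of $B$. Choose a $k$-linear surjection $P=k[[t_1,\dots,t_n]]\to B$ and an embedding $Y\subset\PP^N_P$. Apply Theorem \ref{popescu} and localize each smooth algebra at the preimage of the maximal ideal of $P$. This gives $P=\varinjlim P_\lambda$, where the $P_\lambda$ are local rings of smooth $K$-algebras and all the maps are local.

\emph{Step 1: descent of the equations.}
Write $S_0=K[X_1,\dots,X_s]/(h_1,\dots,h_r)$, and lift the images of the $X_i$ to a tuple $a\in P^s$. The elements $h_l(a)$ map to zero in $B$, so they vanish on $Y$. Choose finitely many homogeneous equations for $Y$, and include the $h_l(a)$ among them as equations of degree zero. For large $\lambda$ we can lift $a$ to $a_\lambda\in P_\lambda^s$, and lift the other equations too. We obtain closed subschemes $Y_\lambda\subset\PP^N_{P_\lambda}$, compatible with base change, such that
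$$Y_\lambda\times_{P_\lambda}P=Y,\qquad h_l(a_\lambda)=0\text{ on }Y_\lambda .$$

Since $Y$ is regular and connected, it is regularly embedded in $\PP^N_P$, of some constant codimension $c$. Cover it by finitely many standard affine open sets $U_i\subset\PP^N_P$ on each of which its ideal is generated by $c$ functions $f_{i1},\dots,f_{ic}$. This is expressed by finitely many identities. So we can fix $\lambda$ such that the $U_i$ and the $f_{ij}$ descend, and such that the descended functions generate the ideal of $Y_\lambda$ on $U_{i,\lambda}$.

\emph{Step 2: $Y_\lambda$ is regular and integral.}
Let $y\in Y\cap U_i$, and let $z\in Y_\lambda$ be its image. Consider the local homomorphism of regular local rings
$$\cO_{\PP^N_{P_\lambda},z}\longrightarrow\cO_{\PP^N_P,y}.$$
The functions $f_{i1},\dots,f_{ic}$ cut out a regular subscheme of codimension $c$ at $y$. They are therefore linearly independent in $\m_y/\m_y^2$, and hence also in $\m_z/\m_z^2$. So they are part of a regular system of parameters of both rings. In particular $Y_\lambda$ is regular of codimension $c$ at $z$.

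By properness, every closed point of $Y_\lambda$ lies in the closed fibre. The closed fibre of $Y$ is obtained from that of $Y_\lambda$ by a field extension. Thus every closed point of $Y_\lambda$ is in the image of $Y$. It follows that $Y_\lambda$ is regular. It also follows that each connected component of $Y_\lambda$ meets the connected image of $Y$, so $Y_\lambda$ is integral.

\emph{Step 3: construction of $S$ and $Z$.}
Let $S_\lambda$ be the image of $P_\lambda$ in the domain $\Gamma(Y_\lambda,\cO_{Y_\lambda})$. Since $B\subset\Gamma(Y,\cO_Y)$, Step 1 gives a factorization $S_0\to S_\lambda\to B$. The morphism $Y_\lambda\to\Spec S_\lambda$ is projective and dominant. Its fibre over the image of the generic point of $\Spec B$ becomes, after a field extension, the generic fibre of $Y\to\Spec B$. This fibre is finite, so $Y_\lambda\to\Spec S_\lambda$ is generically finite.

Choose a finitely generated $K$-subalgebra $S\subset S_\lambda$ that contains the image of $S_0$ and has $S_\lambda$ as its localization at a prime. Let $Z$ be the closure of $Y_\lambda$ in $\PP^N_S$. The singular locus of $Z$ has closed image in $\Spec S$, and this image misses that prime. After inverting an element of $S$ that is a unit of $S_\lambda$, the morphism $Z\to\Spec S$ is a regular alteration.

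\emph{Step 4: base change.}
Let $\omega_\lambda$ be the restriction of $\omega_Z$ to $Y_\lambda$, and set $W_\lambda=\Gamma(Y_\lambda,\omega_\lambda)$. By Grauert--Riemenschneider vanishing on the variety $Z$, we have $\RG(Y_\lambda,\omega_\lambda)=W_\lambda$.

By Step 2, the normal bundle of $Y_\lambda$ pulls back to that of $Y$. Hence $\omega_\lambda$ pulls back to $\omega_Y$, by \eqref{adjunction}. Step 2 also shows that the Koszul complex on the $f_{ij}$ is a $P_\lambda$-flat resolution of $\cO_{Y_\lambda,z}$, and that it remains acyclic at $y$. Therefore $\Tor_j^{P_\lambda}(\Gamma(V,\omega_\lambda),P)=0$ for all $j>0$ and all affine open sets $V\subset Y_\lambda$. Computing with a \v Cech complex, we get
$$\RG(Y,\omega_Y)\simeq\RG(Y_\lambda,\omega_\lambda)\Lot_{P_\lambda}P\simeq W_\lambda\Lot_{P_\lambda}P.$$
The right side has no cohomology in positive degrees, which proves the vanishing. In degree zero we find
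$$\Gamma(Y,\omega_Y)\simeq W_\lambda\otimes_{S_\lambda}(S_\lambda\otimes_{P_\lambda}P).$$
The ring $S_\lambda\otimes_{P_\lambda}P$ acts on this module through its quotient $B$. Hence $\Gamma(Y,\omega_Y)\simeq W_\lambda\otimes_{S_\lambda}B=\Gamma(Z,\omega_Z)\otimes_SB$.
\end{proof}

\begin{lem}\label{affine}
Let $S$ be a domain of finite type over a field $K$ of characteristic zero. Let $Z\to\Spec S$ be a regular alteration and let $W=\Gamma(Z,\omega_Z)$. If $u\in I^{*K}$, then $uW\subset IW$.
\end{lem}

\begin{proof}
By persistence we may replace $S$ by $\Gamma(Z,\cO_Z)$. Then $S$ is normal and $Z$ is a resolution. By generic freeness, choose a model over $A$ such that the three terms of the exact sequence
$$0\to Q_A\to W_A/I_AW_A\to W_A/(I_A,u_A)W_A\to0$$
are free $A$-modules. It suffices to show that $Q_\mu=0$ for one closed point $\mu$. Choose $\mu$ such that $D=S_\mu$ is normal, $u_\mu\in I_\mu^*$, and $W_\mu=\tau:=\tau(\omega_D)$, using Theorem \ref{reduction}. We now omit the subscript $\mu$.

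Take $c\in D$ outside the minimal primes with $cu^{p^e}\in I^{[p^e]}$ for $e\geq e_0$. The submodule $\sum_{e\geq e_0}\Phi^e(c\tau)$ of $\tau$ is $\Phi$-stable and equals $\omega_D$ at the generic points. So it is all of $\tau$. For $w\in\tau$ and $e\geq e_0$ we have
$$u\,\Phi^e(cw)=\Phi^e(cu^{p^e}w)\in\Phi^e(I^{[p^e]}\tau)\subset I\tau .$$
Thus $u\tau\subset I\tau$, that is $Q_\mu=0$.
\end{proof}

\begin{prop}\label{upper}
Let $B$, $K$ and $Y$ be as in Proposition \ref{model}, and set $W=\Gamma(Y,\omega_Y)$. If $I\subset B$ is an ideal and $u\in I^{>*K}$, then $uW\subset IW$.
\end{prop}

\begin{proof}
Let $S_0\to B$, $I_0\subset S_0$ and $u_0\in I_0^{*K}$ be as in the definition of $I^{>*K}$. Take $S$ and $Z$ from Proposition \ref{model}. By persistence $u_0\in(I_0S)^{*K}$. By Lemma \ref{affine}, $u_0$ annihilates $\Gamma(Z,\omega_Z)/I_0\Gamma(Z,\omega_Z)$. Tensoring with $B$, we see that $u$ annihilates $W/I_0W$, and hence its quotient $W/IW$.
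\end{proof}

\section{Tight closure and proper covers}\label{LowerSect}

We now construct elements of the smallest tight closure.

\begin{prop}\label{lower}
Let $R$ be a Noetherian $\Q$-algebra, $I\subset R$ an ideal, $R\subset R'$ a finite extension, and $Y\to\Spec R'$ a proper surjective morphism. Let $G$ be a complex of finite free $R'$-modules in degrees $\leq0$, with $G^0=R'$ and $d(G^{-1})\subset IR'$. If $u\in R$ maps to zero in $H^0(G\otimes_{R'}\RG(Y,\cO_Y))$, then $u\in I^{>*\Q}$.
\end{prop}

\begin{proof}
Let $C$ be the alternating \v Cech complex of $\cO_Y$ for a finite affine cover. The hypothesis says that
\begin{equation}\label{boundary}
u\otimes1=d\xi\quad\text{for some }\xi\in(G\otimes C)^{-1}.
\end{equation}
Since $C$ is bounded, we may discard the terms of $G$ of very negative degree. All the data are now of finite presentation. By \cite[\S8]{EGA} they descend to a finitely generated $\Z$-subalgebra $S\subset R$ containing $u$. More precisely, there are an ideal $I_S\subset I\cap S$, a finite surjective morphism $\Spec S'\to\Spec S$, a proper surjective morphism $Y_S\to\Spec S'$, and a complex $G_S$ with $d(G_S^{-1})\subset I_SS'$, for which \eqref{boundary} holds. It is enough to prove that $u$ lies in the tight closure of $I_S$ in $S/pS$ for every prime $p$.

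Let $D$ be the quotient of $S/pS$ by a minimal prime. Choose a quotient domain $D'$ of $S'$ that is a finite extension of $D$. Let $G'$ and $C'$ be the complexes obtained by base change to $D'$. Thus $C'$ is the \v Cech complex of a proper scheme that surjects onto $\Spec D'$.

Over the fraction field of $D'$ the class of $1$ in $H^0(C')$ is nonzero, so the map $D'\to C'$ splits there. As $C'$ has bounded and finitely generated cohomology, we can clear denominators. This gives a morphism $\theta:C'\to D'$ in the derived category whose composition with $D'\to C'$ is multiplication by some $c\neq0$.

For $q=p^e$, let $G'^{[q]}$ be the complex obtained by raising the entries of the matrices of $G'$ to the $q$-th power. The \v Cech differential is a signed sum of ring homomorphisms. So raising every component of \eqref{boundary} to the $q$-th power shows that $u^q\otimes1$ is a boundary in $G'^{[q]}\otimes C'$. Applying $\theta$, we find that $cu^q=0$ in $H^0(G'^{[q]})$. Hence $cu^q\in I_S^{[q]}D'$ for all $q$.

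Finally, choose a $D$-linear map $\psi:D'\to D$ with $\psi(c)\neq0$. Then $\psi(c)u^q\in I_S^{[q]}D$ for all $q$, so $u\in(I_SD)^*$.
\end{proof}

To apply this to parameter ideals we need the following standard consequence of vanishing.

\begin{lem}\label{koszul}
Let $(R,\m)$ be an excellent local domain containing $\Q$, with system of parameters $x_1,\dots,x_d$. Let $Y\to\Spec R$ be a regular alteration. Set $C=\RG(Y,\cO_Y)$ and $C_k=K(x_1,\dots,x_k)\otimes C$. Then:
\begin{enumerate}
\item $H^i_\m(C)=0$ for $i\neq d$;
\item $H^0(C_d)$ is the annihilator of $(x_1,\dots,x_d)$ in $H^d_\m(C)$;
\item for $k<d$, the element $x_{k+1}$ is a nonzerodivisor on $H^0(C_k)$, and the quotient $H^0(C_k)/x_{k+1}H^0(C_k)$ embeds in $H^0(C_{k+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), complete and decompose $Y$ as in Subsection \ref{duality}. Then apply \eqref{localduality} and the vanishing in Proposition \ref{model} to each $Y_j$.

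The complex $C_d$ is supported at $\m$. Hence $C_d\simeq K(x_1,\dots,x_d)\otimes H^d_\m(C)[-d]$. This gives (2), and also $H^i(C_d)=0$ for $i<0$. Now consider the exact sequences
$$H^{i-1}(C_{k+1})\to H^i(C_k)\xrightarrow{\,x_{k+1}\,}H^i(C_k)\to H^i(C_{k+1}).$$
By Nakayama's lemma and descending induction on $k$, we get $H^i(C_k)=0$ for all $i<0$ and all $k$. The sequence for $i=0$ then gives (3).
\end{proof}

Parameter ideals do not suffice to detect the multiplier ideal, since a rational singularity need not be klt. This is why Proposition \ref{lower} allows a finite extension.

\begin{prop}\label{detect}
Let $(R,\m)$ be a complete, normal, $\Q$-Gorenstein local domain containing $\Q$, and let $a\in R\setminus\cJ(R)$. Then there are an $\m$-primary ideal $I$ and an element $u\in I^{>*\Q}$ such that $au\notin I$.
\end{prop}

\begin{proof}
Let $d=\dim R$, and let $E=H^d_\m(\omega_R)$ be the injective hull of the residue field. By Matlis duality there is $\eta\in E$ with $\cJ(R)\eta=0$ and $a\eta\neq0$. Take $R'$, $Y$ and $J'$ from Lemma \ref{trace} with $\Delta=0$, and set $C=\RG(Y,\cO_Y)$. The ring $R'$ is a complete local domain.

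The natural map $\omega_R\otimes_RR'\to\omega_{R'}$ is an isomorphism in codimension one. Therefore
$$E':=E\otimes_RR'\simeq H^d_\m(\omega_R\otimes_RR')\simeq H^d_\m(\omega_{R'})\simeq H^d_\m(R').$$
By \eqref{localduality}, the kernel of $H^d_\m(R')\to H^d_\m(C)$ is the annihilator of $J'$.

We claim that $J'$ annihilates $\eta\otimes1$. We have $\Hom_R(E',E)=\Hom_R(R',R)$, and this $R'$-module is generated by the trace because $R\to R'$ is \'etale in codimension one. So for $b\in J'$, every $R$-linear map $E'\to E$ sends $\eta\otimes b$ to $\Tr(b'b)\eta$ for some $b'\in R'$. This element is zero, since $\Tr(J')\subset\cJ(R)$. Hence $\eta\otimes b=0$, as claimed.

The truncation $\RG_\m(R')\to E'[-d]$ shows that the natural map $E'\to H^0(E'\Lot_{R'}C)$ factors through $H^d_\m(C)$. Consequently $\eta$ maps to zero in $H^0(E'\Lot_{R'}C)$.

A complete reduced local ring is approximately Gorenstein \cite{Ho}. That is, it has a decreasing sequence of irreducible $\m$-primary ideals $I_t$ cofinal with the powers of $\m$. Thus $E$ is the increasing union of the modules $\Ann_EI_t\simeq R/I_t$. The functor
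$$M\longmapsto H^0\bigl((M\otimes_RR')\Lot_{R'}C\bigr)$$
commutes with filtered colimits. So for $I=I_t$ with $t$ large, $\eta$ is the class of an element $u\in R$ that maps to zero in $H^0(R'/IR'\Lot_{R'}C)$. Proposition \ref{lower}, applied to a free resolution of $R'/IR'$, gives $u\in I^{>*\Q}$. Finally $au\notin I$, because $a\eta\neq0$.
\end{proof}

\section{Proofs of Theorems \ref{Main}, \ref{MainW} and \ref{MainCor}}\label{ProofSect}

\begin{proof}[Proof of Theorem \ref{MainW}]
Let $u\in I^{\EQ}$. The inclusion $uW\subset IW$ can be checked after completing at each maximal ideal. There it follows from \eqref{completion} and Proposition \ref{upper}.

Suppose now that $R$ is local, that $I=(x_1,\dots,x_k)$ for a system of parameters $x_1,\dots,x_d$, and that $uW\subset IW$. In the notation of Lemma \ref{koszul}, we show by descending induction on $k$ that $u$ annihilates $H^0(C_k)$.

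For $k=d$ this module is $(W/IW)^\vee$, by Lemma \ref{koszul}(2) and \eqref{localduality}, so the assertion holds. For $k<d$, apply the induction hypothesis to $(x_1,\dots,x_k,x_{k+1}^t)$. Lemma \ref{koszul}(3) gives $uH^0(C_k)\subset x_{k+1}^tH^0(C_k)$ for every $t$. Since $H^0(C_k)$ is finitely generated, $uH^0(C_k)=0$.

In particular $u$ maps to zero in $H^0(C_k)$. By Proposition \ref{lower}, $u\in I^{\eq}$. Hence
$$(IW:_RW)\subset I^{\eq}\subset I^{\EQ}\subset(IW:_RW).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(a) Suppose that $R$ has rational singularities. Then $R$ is normal, and $B=\widehat R$ is a normal domain with rational singularities. By Lemma \ref{koszul}(1) it is Cohen--Macaulay, and by duality $\Gamma(Y,\omega_Y)\simeq\omega_B$ for a resolution $Y$ of $\Spec B$. Let $I$ be generated by part of a system of parameters, and let $u\in I^{\EQ}$. By Proposition \ref{upper}, $u$ annihilates $\omega_B/I\omega_B$. This is the canonical module of the Cohen--Macaulay ring $B/IB$, so it is faithful over that ring. Thus $u\in IB\cap R=I$.

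Conversely, suppose that $I^{\eq}=I$ for all such ideals. Taking $I=0$ shows that $R$ is reduced. Let $Y$ be the disjoint union of resolutions of the irreducible components of $\Spec R$, and set $C=\RG(Y,\cO_Y)$. By Proposition \ref{lower}, the map
\begin{equation}\label{injective}
R/(x_1,\dots,x_k)\longrightarrow H^0(K(x_1,\dots,x_k)\otimes C)
\end{equation}
is injective whenever $x_1,\dots,x_k$ is part of a system of parameters.

Let $x\in\m$ be a nonzerodivisor, and suppose that $u/x$ lies in the normalization $H^0(C)$ of $R$. Then $u$ maps to zero in $H^0(K(x)\otimes C)$, so $u\in(x)$. Hence the local ring $R$ is normal, and in particular it is a domain.

By Lemma \ref{koszul}(3) and \eqref{injective}, every system of parameters is a regular sequence. So $R$ is Cohen--Macaulay. Taking the colimit of \eqref{injective} over the systems $x_1^t,\dots,x_d^t$ shows that $H^d_\m(R)\to H^d_\m(C)$ is injective.

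We may now complete. By \eqref{localduality}, the trace $\Gamma(Y,\omega_Y)\to\omega_R$ is surjective. It is injective because $Y$ is a resolution. Together with the Cohen--Macaulay property and the vanishing in Proposition \ref{model}, this says that the Grothendieck dual of $R\to C$ is a quasi-isomorphism. Hence so is $R\to C$.

(b) Let $u\in I^{\EQ}$ and $a\in\cJ(R,\Delta)$. To prove that $au\in I\cJ(R,\Delta)$, we may complete at a maximal ideal. Then $u\in I^{>*K}$ for some field $K$. Take $Y$ and $J'$ from Lemma \ref{trace}. Proposition \ref{upper}, applied to the alteration $Y\to\Spec R$, gives $uJ'\subset IJ'$. Since $a\in J'$,
$$[L':L]\,au=\Tr(ua)\in I\Tr(J')\subset I\cJ(R,\Delta).$$

(c) By (b), $\cJ(R)\subset(I:I^*)$ for every $I$. Let $a\notin\cJ(R)$. Choose a maximal ideal $\m$ such that $a\notin\cJ(B)$, where $B=\widehat{R_\m}$. Apply Proposition \ref{detect} to $B$. The ideal that it provides is $IB$ for an $\m$-primary ideal $I\subset R$. Since $R/I=B/IB$, we may choose $u$ in $R$. We then have
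\begin{equation}\label{witness}
u\in(IB)^{>*\Q},\qquad au\notin I .
\end{equation}
In every complete local domain of $R$ other than $B$, the ideal $I$ becomes the unit ideal. Hence $u\in I^{\eq}\subset I^*$, and $a\notin(I:I^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainCor}]
Let $a\in R\setminus\cJ(R)$, and choose $\m$, $B$, $I$ and $u$ as in \eqref{witness}. By hypothesis $\varphi(au)\notin IT$. So there is a maximal ideal $\n\subset T$ such that $\varphi(au)\notin I\widehat{T_\n}$. This ideal $\n$ contains $IT$, so it lies over $\m$, and $\varphi$ extends to $B\to\widehat{T_\n}$. Therefore $\varphi(u)\in(I\widehat{T_\n})^{>*\Q}$. The proof of Theorem \ref{Main}(b) gives $\varphi(u)\cJ(T,\Delta)\subset I\widehat{T_\n}$. Hence $\varphi(a)\notin\cJ(T,\Delta)$.
\end{proof}

\begin{rem}
For ideals that are not generated by parameters, the modules $W$ do not determine $I^{\eq}$ by the formula of Theorem \ref{MainW}, even if all alterations are used. Let
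$$S=\Q[x,y,z]/(x^7+y^7-z^7),\qquad I=(x^4,y^4,z^4),\qquad u=x^3y^3 .$$
Brenner and Katzman \cite{BK} showed that the reduction of $u$ modulo $p$ lies in the tight closure of $I$ when $p\equiv3\pmod7$, and does not when $p\equiv2\pmod 7$. For $K=\Q$, the proof of Lemma \ref{affine} needs the tight closure relation only for infinitely many primes. So $uW\subset IW$ for every regular alteration of $\Spec S$. On the other hand $u\notin I^{*\Q}$, and $I^{*\Q}=I^{\eq}$ for finitely generated $\Q$-algebras \cite{HH2}.
\end{rem}

\end{document}
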